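\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\bE{\overline{\mathcal{E}}}
\def\X{\mathcal{X}}
\def\Prob{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\1{\mathbf{1}}
\def\pa{\partial}
\def\eps{\varepsilon}
\def\les{\lesssim}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title{Laminar branching is never optimal in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We study the sharp interface energies which govern domain branching in thick plates of a uniaxial ferromagnet or of a type-I superconductor. In both cases, and for every volume fraction of the two phases, we prove that the ground state energy per unit area is strictly smaller than that of the best laminar pattern. Ground states are therefore genuinely three dimensional.
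\end{abstract}
\maketitle

\section{Introduction}
Let $d\in\{1,2\}$ and $\theta\in(0,1)$. On the plate $(0,1)\times\R^d$, we consider a phase indicator $\chi$ with values in $\{0,1\}$ and a horizontal field $j$, both periodic in the horizontal variables and related by
\begin{equation}\label{constraint}
\pa_t\chi+\operatorname{div} j=0,\qquad \chi(t,\cdot)\rightharpoonup\theta\quad\text{as } t\to0\text{ and as }t\to1 .
\end{equation}
Their energy per unit area is
\begin{equation}\label{functional}
\bE(\chi,j):=\frac1{|Q|}\int_0^1\left(\int_Q|\nabla\chi|+\int_Q|j|^2\right)dt,
\end{equation}
where $Q$ is a rectangular period cell, seen as a torus, and where $\nabla$ and $\operatorname{div}$ act on the horizontal variables. The boundary condition forces the phases to mix more and more finely near the faces of the plate. We are interested in the two classical instances of this problem.
\begin{itemize}
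\item[(F)] \emph{Uniaxial ferromagnets.} There is no further constraint. The magnetization is $2\chi-1$, $j$ is proportional to the stray field, and $\theta$ is fixed by the field applied along the easy axis. For $d=2$ and zero applied field ($\theta=1/2$), the model was derived from the Landau--Lifshitz energy by Otto and Viehmann \cite{OV}. For $d=1$, it is the Kohn--M\"uller model \cite{KM}.
\item[(S)] \emph{Type-I superconductors.} One adds the Meissner condition $(1-\chi)j=0$. The normal phase is $\{\chi=1\}$, $j$ is the transverse magnetic field, and $\theta$ is the ratio between the applied and the critical field. This is the thick plate version of the model of \cite{CKO04,CCKO}.
\end{itemize}
We let $e_d^F(\theta)$ and $e_d^S(\theta)$ be the infimum of $\bE$ over all periodic configurations. These are the ground state energies in the thermodynamic limit. For a plate of thickness $T$, they are multiplied by $T^{1/3}$.

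The physical case is $d=2$. Configurations with $d=1$ describe \emph{laminar} patterns, which are invariant in one horizontal direction, so that $e_2\le e_1$. The branched structures proposed by Landau \cite{Landau}, Lifshitz \cite{Lifshitz} and Privorotskii \cite{Priv} are laminar. For fixed $\theta$, laminar patterns achieve the optimal scaling law, and one may ask whether they also achieve the optimal constant. Our main theorem states that they never do.

\begin{theorem}\label{main}
For every $\theta\in(0,1)$,
\[
e_2^F(\theta)<e_1^F(\theta)\qquad\text{and}\qquad e_2^S(\theta)<e_1^S(\theta)=6\left(\frac{1+\sqrt2}{2}\right)^{2/3}\theta^{1/3}(1-\theta)^{2/3}.
\]
\end{theorem}

It follows that a ground state is not even approximately a patchwork of laminates with different orientations.

\begin{corollary}\label{cormain}
In both models, for every $\theta\in(0,1)$ there are $R,c>0$ with the following property. If $d=2$ and $\bE(\chi,j)\le e_2(\theta)+c$, then the points $z$ such that
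\begin{equation}\label{nonlaminar}
\min_{|\nu|=1}\int_0^1\int_{B_R(z)}|j\cdot\nu|^2\ge c
\end{equation}
fill a fraction at least $c$ of the period cell.
\end{corollary}

The proof of Theorem \ref{main} rests on one observation: a laminar pattern can only refine by creating new sheets, and in three dimensions the creation of a sheet is unstable. For superconductors, a change of variables turns the laminar problem into the branched transport problem solved by Goldman \cite{Gol}. His self-similar tree gives the value of $e_1^S$ and an explicit optimal laminate. We then bend the line along which a sheet splits by an amount $\eps$. This costs $O(\eps^2)$ and lowers the field energy by a multiple of $\eps$.

For ferromagnets the optimal laminate is not known, and we do not even know that it has finitely many walls in compact subsets of the open plate. We argue by contradiction. If $e_2^F=e_1^F$, there is a laminar pattern which is minimal under compactly supported three dimensional perturbations. We show that such a pattern cannot create walls. They cannot appear inside a domain, since thin sheets may be broken into needles at a much lower cost (Proposition \ref{persist}). They cannot emerge from an existing wall either (Proposition \ref{corner}). This is the most delicate point, because such a nucleation would be invariant under the natural scaling and would involve no small parameter. We derive a momentum inequality for the cluster of new walls, and we show that it makes the second variation negative along an area preserving stretch. The density of walls is thus independent of the depth, which contradicts \eqref{constraint}.

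The scaling law $T^{1/3}$ was established in \cite{KM,CK,CKO99} for (F), and in \cite{CKO04,CCKO,COS} for superconductors. Local versions were obtained in \cite{Conti,Vie,RR}. When one phase is dilute, tubes or needles have a better scaling in $\theta$ than sheets \cite{CKO04,CCKO,KnM,CGOS}. For all other volume fractions, and in particular for a ferromagnet in zero field, scaling laws do not distinguish $d=1$ from $d=2$. Three dimensional patterns are observed in experiments, and Hubert argued from explicit trial structures that they should be preferred \cite{Hubert,HS,Proz}. To our knowledge, no proof was available outside the dilute regimes. The conclusion is not a general feature of competing interactions: in other models, minimizers are exactly striped \cite{GR,DR}.

Besides \cite{Gol}, we borrow several ideas. Describing the thermodynamic limit by a translation invariant measure is in the spirit of \cite{AM,SS}. The change of variables of Section \ref{secS} is the usual passage from hard rods to point particles. The breaking of thin sheets is an analog of the Rayleigh--Plateau instability, and the use of a Hardy-type inequality against a scale invariant singularity goes back to Simons \cite{Simons}.

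In Section \ref{secnot} we fix the setting and prove two elementary lemmas. Sections \ref{secS} and \ref{secF} contain the proof of Theorem \ref{main} for (S) and (F) respectively. In Section \ref{secappli} we prove Corollary \ref{cormain} and state some open problems.

\medskip
\textbf{Notation.} The horizontal variables are $x$ if $d=1$ and $(x,y)$ if $d=2$. We refer to the depth $t$ as time. Subscripts $t,x,y$ denote partial derivatives, and a dot denotes the derivative of a function of $t$ alone. We set $x_+:=\max(x,0)$. We write $f\les g$ for $f\le Cg$. Constants may always depend on $\theta$.

\section{The variational problem and its laminar version}\label{secnot}

\begin{definition}
A configuration over an open set $A\subset\R^d$ is a pair $(\chi,j)$, with $\chi\in\{0,1\}$ and $j\in L^2_{loc}([0,1]\times A;\R^d)$, such that
\[
\int_0^1\int_A(\chi-\theta)\psi_t+j\cdot\nabla\psi=0\qquad\text{for every }\psi\in C_c^\infty([0,1]\times A).
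\]
In model (S) we also require $(1-\chi)j=0$. Its energy is
\[
\E(\chi,j;A):=\int_0^1\left(\int_A|\nabla\chi|+\int_A|j|^2\right)dt.
\]
\end{definition}

Any periodic configuration becomes $L$-periodic after dilating each horizontal variable by a factor $1+O(1/L)$. Hence $e_d$ is also the limit as $L\to\infty$ of the infimum of $\bE$ over $L$-periodic configurations.

For $d=1$, we introduce the potentials
\[
u(t,x):=-\int_0^tj(t',x)\,dt',\qquad U:=u+\theta x,
\]
so that $U_x=\chi$ and $U_t=-j$. They are $1$-Lipschitz in $x$ and belong to $H^1_{loc}$, hence they are locally H\"older continuous, with bounds depending only on the local energy. We have $u(0,\cdot)=0$, and $u(1,\cdot)$ is constant. In model (F) we always assume that $u(1,\cdot)=0$, since replacing $u$ by $u-tu(1,\cdot)$ does not increase the energy.

Thanks to the continuity of $U$, the function $\chi(t,\cdot):=U_x(t,\cdot)$ is defined for every $t$. Let $I$ be a bounded open interval. If $\chi(t,\cdot)$ is piecewise constant in $I$ with values in $\{0,1\}$, we call its jumps \emph{walls} and we denote their number by $N(t;I)$. Otherwise, we set $N(t;I):=\infty$. In particular $N(0;I)=N(1;I)=\infty$. The number $N(t;I)$ is lower semicontinuous with respect to $t$ and to the uniform convergence of $u$. The energy reads
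\[
\E(u;I)=\int_0^1N(t;I)\,dt+\int_0^1\int_IU_t^2 ,
\]
and it is lower semicontinuous as well.

The first lemma closes up a piece of laminate.

\begin{lemma}\label{glue}
In model (F), let $u$ be a configuration over $(x_0,x_1)$ such that $\int_0^1u_t(t,x_i)^2dt\le\Lambda$ for $i=0,1$. Then $u$ extends to a periodic configuration with period at least $x_1-x_0$ and with energy per period at most $\E(u;(x_0,x_1))+C(\Lambda)$.
\end{lemma}
\begin{proof}
Fix a periodic configuration $w$ of finite energy, for instance the one from Proposition \ref{laminarS} below. For $x\ge x_1$, let $u(t,x)$ be the median of
\[
w(t,x),\qquad u(t,x_1)-\theta(x-x_1),\qquad u(t,x_1)+(1-\theta)(x-x_1),
\]
and proceed in the same way for $x\le x_0$. The extension is continuous, has the admissible slopes and vanishes for $t\in\{0,1\}$. On each side and for each $t$, it consists of one affine piece followed by $w$, and its time derivative is bounded by $|w_t|+|u_t(t,x_i)|$. Since $|u(t,x_i)|\le\sqrt\Lambda$, it coincides with $w$ at distance larger than $C(\Lambda)$ from $(x_0,x_1)$. We cut it there at two multiples of the period of $w$ and repeat it periodically.
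\end{proof}

In the coordinates $(x-U,U)$, the graph of $U(t,\cdot)$ is a staircase. Reparametrizing the two axes separately produces another staircase, and this gives our basic variations.

\begin{lemma}\label{deform}
Let $U\in H^1_{loc}$ with $U_x=\chi\in\{0,1\}$. Let $F(t,\cdot)$ and $G(t,\cdot)$ be maps of $\R$, jointly smooth, whose spatial derivatives $F'$ and $G'$ lie between two positive constants. Set $f:=F(t,x-U)$ and $g:=G(t,U)$, and define $\tilde U$ by $\tilde U(t,f+g)=g$. Then $\tilde U\in H^1_{loc}$, and the map $x\mapsto f+g$ sends the walls of $U$ onto those of $\tilde U$. Its derivative is $(1-\chi)F'+\chi G'$, and at corresponding points
\[
\tilde U_x=\chi,\qquad \tilde U_t=(1-\chi)g_t-\chi f_t .
\]
\end{lemma}
\begin{proof}
For fixed $t$, the map $x\mapsto f+g$ is bi-Lipschitz, with $f_x=(1-U_x)F'$ and $g_x=U_xG'$. Thus only the formula for $\tilde U_t$ needs a proof. If $U$ is smooth with $0\le U_x\le1$, the chain rule gives $(f+g)_x\tilde U_t=g_tf_x-f_tg_x$, so that for every test function $\psi$,
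\[
\int\tilde U_t\,\psi=\int(g_tf_x-f_tg_x)\,\psi(t,f+g).
\]
We apply this to mollifications of $U$ and pass to the limit.
\end{proof}

\section{Type-I superconductors}\label{secS}
We first recall what we need from \cite{Gol}. For a curve $\mu$ of measures on $\R$, let
\[
\mathcal F(\mu):=\int\left(\sharp\operatorname{supp}\mu(t)+|\mu'|^2(t)\right)dt,
\]
where $|\mu'|$ is the speed for the quadratic Wasserstein distance. Let $E(T,\phi)$ be the minimal cost of joining $\phi\delta_0$ to the Lebesgue measure on $[-\phi/2,\phi/2]$ in time $T$, and set $c_*:=1/(2-\sqrt2)$.
\begin{itemize}
\item[(G1)] If $T\phi^{-3/2}\ge1/4$, then $E(T,\phi)=T+c_*\phi^{3/2}$. The minimizer stays at rest until time $T-\phi^{3/2}/4$. It then splits into two equal masses which move with opposite constant velocities, and continues as a dyadic tree contained in $(-\phi/2,\phi/2)$. See \cite[Th. 1.1 and Cor. 1.2]{Gol}.
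\item[(G2)] The minimal cost of joining the Lebesgue measure on an interval of length $M$ to itself in time $2T$ is $2\sum_iE(T,\phi_i)$ for some finite family $(\phi_i)$ with $\sum_i\phi_i=M$. See \cite[Prop. 2.7 and (4.2)]{Gol}, which hold for every $T$.
\end{itemize}
Waiting at the origin gives $E(T+t,\phi)\le E(T,\phi)+t$. Therefore (G1) implies $E(T,\phi)\ge T+c_*\phi^{3/2}$ for all $T$ and $\phi$. Minimizing in $\phi$, we get
\begin{equation}\label{permass}
E(T,\phi)\ge3(c_*/2)^{2/3}T^{1/3}\phi,\qquad\text{with equality if }\ T\phi^{-3/2}=c_*/2 .
\end{equation}
Notice that $c_*/2>1/4$.

\begin{proposition}\label{laminarS}
Let $e_*:=6\big((1+\sqrt2)/2\big)^{2/3}\theta^{1/3}(1-\theta)^{2/3}$. In model (S), every configuration over $(x_0,x_1)$ with $|u|\le\Lambda$ at $x_0$ and $x_1$ satisfies
\begin{equation}\label{windowS}
\E(u;(x_0,x_1))\ge e_*(x_1-x_0)-C(\Lambda).
\end{equation}
Moreover $e_1^S=e_*$, and the infimum is attained by a periodic array of dyadic trees.
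\end{proposition}
\begin{proof}
Let $m_0:=\theta x_0+\Lambda$ and $m_1:=\theta x_1-\Lambda$. We may assume that $M:=m_1-m_0>0$. Truncating $U$ at the levels $m_0$ and $m_1$, we see that the density $\chi\1_{\{m_0<U<m_1\}}$ solves the continuity equation on $\R$. By the Meissner condition, its velocity is $j$. Its Wasserstein speed is thus at most $\|j(t,\cdot)\|_{L^2(x_0,x_1)}$, see \cite[Th. 8.3.1]{AGS}. On the line, the Wasserstein distance is the $L^2$ distance between quantile functions, and here the quantile function is the inverse $X(t,\cdot)$ of $U(t,\cdot)$ on $(m_0,m_1)$. Set
\[
\kappa:=\frac{1-\theta}\theta,\qquad Z(t,m):=\frac{X(t,m)-m}\kappa ,
\]
and let $\mu(t)$ be the image of $dm$ under $Z(t,\cdot)$. Since $U_x\le1$, the function $Z(t,\cdot)$ is nondecreasing, so that $\kappa|\mu'|\le\|j\|_{L^2}$. For a.e.\ $t$, it is a step function which takes one value on each component of the normal phase. Therefore
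\[
\E(u;(x_0,x_1))+2\ge\int_0^1\left(2\,\sharp\operatorname{supp}\mu(t)+\kappa^2|\mu'|^2\right)dt .
\]
After the change of variables $t=\kappa t'/\sqrt2$, the right-hand side becomes $\sqrt2\kappa\,\mathcal F(\mu)$, on a time interval of length $2T$ with $T:=1/(\sqrt2\kappa)$. At both ends, $\mu$ is the Lebesgue measure on an interval of length $M$. Reflecting each half of $\mu$ in time and using (G2) and \eqref{permass}, we find
\[
\E(u;(x_0,x_1))+2\ge6\sqrt2\,\kappa\,(c_*/2)^{2/3}T^{1/3}M=e_*M/\theta .
\]
This proves \eqref{windowS}, and hence $e_1^S\ge e_*$.

Conversely, let $\phi$ satisfy $T\phi^{-3/2}=c_*/2$. Over each interval of a partition of $\R$ into intervals of length $\phi$, we place the tree from (G1) and its mirror image in time, with their roots in the middle of the plate. This defines $Z$, and then $X=m+\kappa Z$. We obtain a configuration of period $\phi/\theta$ whose energy per unit length is $e_*$.
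\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for (S)]
Consider the optimal laminate of Proposition \ref{laminarS}. We move the origin of $(t,x)$ to the point where the trunk of a tree splits. For some $\tau,V>0$, for $|t|<\tau$ and within one period,
\begin{equation}\label{sheet}
\chi=\1_{\{g<|x|<g+\phi/2\}},\qquad j=\big(\chi\,g_t\operatorname{sign}x,\,0\big),
\end{equation}
with $g=Vt_+$. Let $\zeta\in C_c^\infty((-\tau,\tau);[0,1])$ be equal to $1$ on $[-\tau/2,\tau/2]$. For $\eps>0$ small, we use \eqref{sheet} with
\[
g(t,y):=V\big(t+\eps\zeta(t)\cos y\big)_+ .
\]
Every slice $\{y=\mathrm{const}\}$ is admissible, so this is a configuration with $d=2$. Its energy in the modified region, per unit length in $y$, is the mean over $y$ of
\[
\int_{-\tau}^\tau\left(2\big(1+\1_{\{g>0\}}\big)\sqrt{1+g_y^2}+\phi\,g_t^2\right)dt .
\]
We have $|g_y|\le V\eps$ and $\{g>0\}=\{t>-\eps\cos y\}$. The terms of first order in $\eps$ are multiples of $\cos y$, which has mean zero. The energy thus changes by $O(\eps^2)$.

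Now fix a nonzero function $h\ge0$ in $C_c^\infty(\phi/8,3\phi/8)$. For $|t|<\eps/2$, we add to $j$ the divergence free field
\[
\delta\big(-h(x)\cos y,\ h'(x)\sin y\big).
\]
For $\eps$ small, its support lies in the normal phase, and there $j=(V\1_{\{\cos y>-t/\eps\}},0)$. The mean of $\cos y\,\1_{\{\cos y>-t/\eps\}}$ is $\pi^{-1}(1-t^2/\eps^2)^{1/2}\ge\sqrt3/(2\pi)$. Hence the energy changes by at most
\[
\eps\left(-\frac{\sqrt3}\pi\,\delta V\int h+\frac{\delta^2}2\int(h^2+h'^2)\right).
\]
We fix $\delta>0$ such that the bracket is negative. For $\eps$ small enough, the total change is negative.
\end{proof}

\section{Uniaxial ferromagnets}\label{secF}
In this section we work with model (F) and drop the superscript. Let $\X$ be the space of continuous functions on $[0,1]\times\R$ which are $1$-Lipschitz in $x$ and vanish for $t\in\{0,1\}$, with the topology of locally uniform convergence.

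\begin{definition}
Let $u\in\X$ have locally finite energy. A competitor in $(-R,R)$ is a configuration with $d=2$ which is $1$-periodic in $y$ and coincides with $(\chi,(-U_t,0))$ for $(t,x)$ outside a compact subset of $(0,1)\times(-R,R)$. We say that $u$ is a \emph{local minimizer} if $\sup_t|u(t,x)|=o(|x|)$ as $|x|\to\infty$ and if, for every $R$, no competitor has energy per period in $(-R,R)$ smaller than $\E(u;(-R,R))$.
\end{definition}

This notion is invariant under reflections in $t$ and in $x$, and under the exchange of phases $U\mapsto x-U$, which replaces $\theta$ by $1-\theta$. The theorem follows from the next three propositions.

\begin{proposition}\label{stationary}
Assume that $e_2=e_1$. Then there is a probability measure $\Prob$ on $\X$, invariant and ergodic under translations in $x$, such that $\Ex\,\E(u;(0,1))<\infty$ and such that almost every $u$ is a local minimizer.
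\end{proposition}

\begin{proposition}[No nucleation inside a domain]\label{persist}
Let $u$ be a local minimizer, $J\subset(0,1)$ a compact interval and $R>0$. There are $C,\tau_0>0$ with the following property. If $t_0,t\in J$, $|t-t_0|\le\tau_0$ and $\chi(t_0,\cdot)=i\in\{0,1\}$ on $(x_0,x_1)\subset(-R,R)$, then
\[
\chi(t,\cdot)=i\quad\text{on}\quad\big(x_0+C|t-t_0|^{1/20},\ x_1-C|t-t_0|^{1/20}\big).
\]
\end{proposition}

\begin{proposition}[No nucleation at a wall]\label{corner}
Let $u$ be a local minimizer and $t_0\in(0,1)$. If $x_*$ is the only wall of $\chi(t_0,\cdot)$ in $(x_*-2r,x_*+2r)$, then $N(t;(x_*-r,x_*+r))=1$ for every $t$ close to $t_0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} for (F)]
Assume that $e_2=e_1$ and let $\Prob$ be given by Proposition \ref{stationary}. The density of walls $n(t):=\Ex\,N(t;(0,1))$ is integrable and lower semicontinuous on $[0,1]$, with $n(0)=n(1)=\infty$. By the ergodic theorem, for every $t$ we have almost surely $N(t;(0,L))/L\to n(t)$ as $L\to\infty$.

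We claim that $n$ is constant near every $t_0$ such that $n(t_0)<\infty$. Almost surely, the walls at time $t_0$ are locally finite and $0$ is not one of them. By Proposition \ref{persist}, there is $\delta>0$ such that, with positive probability, $\chi$ is constant on $J\times(-\delta,\delta)$, where $J:=[t_0-\delta,t_0+\delta]$. By ergodicity, there is almost surely an increasing sequence $x_k\to\infty$ such that $\chi$ is constant on each $J\times(x_k-\delta,x_k+\delta)$. Set $N_k(t):=N(t;(x_0,x_k))$. By Propositions \ref{persist} and \ref{corner}, $N_k$ is constant near every point of $J$ at which it is finite. Since it is also lower semicontinuous, the set $\{t\in J:N_k(t)=N_k(t_0)\}$ is open and closed in $J$. Thus $N_k$ is constant on $J$. Dividing by $x_k$ and letting $k\to\infty$, we obtain the claim.

For the same reason, if $n(t_0)<\infty$, the set $\{n=n(t_0)\}$ is open and closed in $[0,1]$. This contradicts $n(0)=\infty$.
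\end{proof}

We now prove the three propositions.

\begin{proof}[Proof of Proposition \ref{stationary}]
Take periodic laminar configurations with $\bE\to e_1$, and translate each of them by a random amount, uniformly distributed over its period. Subsets of $\X$ with locally bounded energy are relatively compact, so the laws of these random functions are tight. A limit point is translation invariant and, by lower semicontinuity, satisfies $\Ex\,\E(u;(0,1))\le e_1$. The same inequality holds for one of its ergodic components, which we call $\Prob$. By the ergodic theorem, almost surely
\[
\sup_t|u(t,x)|\le1+\E(u;(x,x+1))^{1/2}=o(|x|).
\]

Assume that, with positive probability, $u$ is not a local minimizer. Then there are $R,\delta>0$ such that $\Prob(A)>0$, where $A$ is the set of $u$ having a competitor in $(-R,R)$ which gains at least $\delta$. The set $A$ is the projection of a Borel set, hence it is measurable for the completion of $\Prob$. Let $M_k$ be the number of $i\in\{0,\dots,k-1\}$ such that $u(\cdot,\cdot+(2i+1)R)\in A$. By Birkhoff's theorem,
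\[
\frac{\E(u;(0,2kR))-\delta M_k}{2kR}
\]
converges almost surely to a random variable with expectation at most $e_1-\delta\Prob(A)/(2R)$. The expectation of $\Lambda_k:=\int_0^1u_t(t,2kR)^2dt$ is finite and independent of $k$, so that almost surely $\Lambda_0<\infty$ and $\liminf_k\Lambda_k<\infty$. Fix a sample with these two properties and for which the above limit is smaller than $e_1$. Along a subsequence on which $\Lambda_k$ is bounded, we apply Lemma \ref{glue} on $(0,2kR)$ and insert the $M_k$ competitors. For large $k$, this gives a periodic configuration with $d=2$ and $\bE<e_1$, contradicting $e_2=e_1$.
\end{proof}

For Proposition \ref{persist} we need an a priori estimate, which comes from the Euler--Lagrange equation.

\begin{lemma}\label{layer}
Let $u$ be a local minimizer, $J\subset(0,1)$ a compact interval and $R>0$. There is $C_0$ such that, for $|m|\le R$ and $0<\eps\le1$,
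\begin{equation}\label{layerestim}
\int_J\int_{\{|U-m|\le\eps\}}U_t^2\le C_0\eps .
\end{equation}
Assume moreover that $U(t_0,\cdot)=m$ on an interval $I$, for some $t_0\in J$, and that $\eps=2C_0\tau/|I|$. Then there is $x\in I$ such that $|U(t,x)-m|<\eps$ for all $t\in J$ with $|t-t_0|\le\tau$.
\end{lemma}
\begin{proof}
Let $\zeta\in C_c^\infty((0,1);[0,1])$ be equal to $1$ on $J$ and let $h\in C_c^\infty(\R)$. We use Lemma \ref{deform} with $F(t,\xi)=\xi$ and $G(t,\eta)=\eta+\delta\zeta(t)h(\eta)$. This variation has compact support, because $|U|\to\infty$ as $|x|\to\infty$, uniformly in $t$. Differentiating the energy at $\delta=0$, we get
\[
\iint(2-\chi)\,\zeta\,h'(U)\,U_t^2+2(1-\chi)\,\dot\zeta\,h(U)\,U_t=0 .
\]
We obtain \eqref{layerestim} by choosing $h$ with support in $[-R-2,R+2]$, with $|h|\le C$ and with $h'\ge\eps^{-1}\1_{[m-\eps,m+\eps]}-C$.

By \eqref{layerestim}, there is $x\in I$ such that $U(\cdot,x)\in H^1$ and $\int_J\1_{\{|U-m|\le\eps\}}U_t(t,x)^2dt\le C_0\eps/|I|$. If $|U(\cdot,x)-m|$ reached $\eps$ within time $\tau$, the Cauchy--Schwarz inequality would give $\eps^2\le C_0\tau\eps/|I|=\eps^2/2$.
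\end{proof}

\begin{proof}[Proof of Proposition \ref{persist}]
By symmetry, we may assume that $i=0$ and $t>t_0$. Constants depend on $u$, $J$ and $R$. Let $\tau:=t-t_0$ be small and write $\tau=\lambda^{20}$. It is enough to prove the following claim.

\smallskip
\emph{If $x_1-x_0\ge5\lambda$, then $\chi(t_1,\cdot)=0$ on $(x_0+2\lambda,x_1-2\lambda)$ for some $t_1\in(t_0+\tau/4,t_0+3\tau/4)$.}
\smallskip

Indeed, iterating the claim with the same final time $t$ produces times $t_k\to t$ with $t-t_k\le(3/4)^k\tau$. The total length lost on each side is at most $2\sum_k(3/4)^{k/20}\lambda$, and we conclude by continuity of $U$. In the proof of the claim, $t$ denotes a running variable in $(t_0,t_0+\tau)$.

\medskip
\textit{Step 1 (A priori bounds).} Let $m$ be the value of $U(t_0,\cdot)$ on $(x_0,x_1)$ and let $\eps:=2C_0\tau/\lambda=2C_0\lambda^{19}$. We apply Lemma \ref{layer} on $(x_0,x_0+\lambda)$ and on $(x_1-\lambda,x_1)$. Since $U$ is monotone in $x$, we find that $|U-m|<\eps$ on the box $B:=(t_0,t_0+\tau)\times(x_0+\lambda,x_1-\lambda)$. Hence
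\begin{equation}\label{apriori}
\int_BU_t^2\les\tau\lambda^{-1}\qquad\text{and}\qquad\int_{x_0+\lambda}^{x_1-\lambda}\chi\,dx\le2\eps\quad\text{for every }t .
\end{equation}
We can thus choose $x^-\in(x_0+\lambda,x_0+2\lambda)$ and $x^+\in(x_1-2\lambda,x_1-\lambda)$, which are not walls for a.e.\ $t$, such that
\begin{equation}\label{traces}
\int U_t(t,x^\pm)^2dt\les\tau\lambda^{-2}\qquad\text{and}\qquad\int\chi(t,x^\pm)\,dt\les\tau\eps\lambda^{-1}.
\end{equation}

\medskip
\textit{Step 2 (Collecting the thin sheets).} Divide $I:=(x^-,x^+)$ into $n\les\lambda^{-4}$ equal cells of length comparable to $\lambda^4$. For $1\le k\le n$, let $U_k(t)$ be the mean of $U(t,\cdot)$ over the $k$-th cell. Set also $U_0:=U(\cdot,x^-)$ and $U_{n+1}:=U(\cdot,x^+)$. The sequence $(U_k)$ is nondecreasing and, by \eqref{apriori} and \eqref{traces},
\[
\sum_{k=0}^{n+1}\int\dot U_k^2\,dt\les\tau\lambda^{-5}.
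\]
At each of the $n+1$ endpoints of the cells, we place a subinterval of $I$ of length $\lambda^{17}$. On these subintervals, let $W(t,\cdot)$ interpolate affinely between $U_k$ and $U_{k+1}$. On the rest of the $k$-th cell, let $W:=U_k$. Then $W=U$ at $x^\pm$. We set $\rho:=W_x$ and $D:=W-U$ in $I$, and we extend both by zero. For every $t$,
\begin{equation}\label{rho}
0\le\rho\le1,\qquad\int\rho\le2\eps,\qquad\int|\pa_x\rho|\les\lambda^2,\qquad|\{\rho>0\}|\les\lambda^{13},\qquad\int D^2\les\lambda^4\eps^2 .
\end{equation}
The last bound holds because $|D|\le U_{k+1}-U_{k-1}$ on the $k$-th cell. Moreover, using Jensen's inequality on each cell for the second estimate,
\begin{equation}\label{Wt}
\iint\rho_t^2\les\tau\lambda^{-22},\qquad\int\left(\int_IW_t^2-\int_IU_t^2\right)_+dt\les\tau\lambda^{12}.
\end{equation}

\medskip
\textit{Step 3 (Breaking them into needles).} Let $\ell:=1/\lceil\lambda^{-12}\rceil$. Let $\zeta\in C_c^\infty((t_0,t_0+\tau);[0,1])$ be equal to $1$ on the middle half of this interval, with $|\dot\zeta|\les1/\tau$. For $|y|\le\ell/2$, set
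\[
\alpha:=\1_{\{|y|<\zeta\ell/2\}},\qquad\beta:=\1_{\{|y|<\zeta\rho\ell/2\}} .
\]
We define $\tilde\chi:=(1-\alpha)\chi+\beta$ for $x\in I$ and $\tilde\chi:=\chi$ elsewhere, and we extend it $\ell$-periodically in $y$. It takes values in $\{0,1\}$. The functions
\[
\Sigma:=\int_0^y(\alpha-\zeta)\,dy',\qquad\Psi:=\int_0^y(\beta-\rho\alpha)\,dy'
\]
are $\ell$-periodic in $y$, with $|\Sigma_t|\le\ell|\dot\zeta|$ and $|\Psi_t|\le\ell(|\rho_t|+\rho|\dot\zeta|)$. Since $\tilde\chi=\chi+\alpha D_x+\Psi_y$ and $\pa_t\alpha=\dot\zeta+\pa_y\Sigma_t$, the continuity equation holds with the flux $j'+j''$, where
\[
j':=\big(-U_t-\alpha D_t,\ 0\big),\qquad j'':=\big(-\dot\zeta D,\ -D_x\Sigma_t-\Psi_t\big).
\]
We have thus built a competitor.

We estimate its energy per unit length in $y$. For $x\in I$, the mean over $y$ of $|j'|^2$ is $(1-\zeta)U_t^2+\zeta W_t^2$. By \eqref{Wt}, the integral of $|j'|^2$ exceeds that of $U_t^2$ by at most $C\tau\lambda^{12}$. By \eqref{apriori}, \eqref{rho} and \eqref{Wt},
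\[
\|j''\|_{L^2}^2\les\tau^{-1}\lambda^4\eps^2+\ell^2\tau^{-1}\eps+\ell^2\tau\lambda^{-22}\les\tau\lambda^2 .
\]
Since $\|j'\|_{L^2(B)}^2\les\tau\lambda^{-1}$, the field energy increases by at most $C\tau\lambda^{1/2}$. At time $t$, the perimeter changes by at most
\[
-\zeta N(t;I)+\int|\pa_x\rho|+\chi(t,x^-)+\chi(t,x^+)+\frac2\ell\left(\int_I\chi+|\{\rho>0\}|\right).
\]
By \eqref{apriori}, \eqref{traces} and \eqref{rho}, the time integral of the positive terms is at most $C\tau\lambda$. Minimality therefore gives
\[
\int\zeta N(t;I)\,dt\les\tau\lambda^{1/2}.
\]
For $\lambda$ small, there is $t_1\in(t_0+\tau/4,t_0+3\tau/4)$ with $N(t_1;I)=0$. Since $\int_I\chi\le2\eps<|I|$, we have $\chi(t_1,\cdot)=0$ on $I$.
\end{proof}

The last proof only uses laminar competitors. It makes no assumption on the number or on the regularity of the new walls.

\begin{proof}[Proof of Proposition \ref{corner}]
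\textit{Step 1 (The frame of the wall).} We may assume that $x_*=0$ and that $\chi(t_0,\cdot)=\1_{\{x>0\}}$ on $(-2r,2r)$. By Proposition \ref{persist}, for $t$ close to $t_0$ there are $p(t)$ and $q(t)$ such that
\[
U=p(t)\ \text{ on }\big(-\tfrac32r,-o(1)\big),\qquad U=x-q(t)\ \text{ on }\big(o(1),\tfrac32r\big).
\]
By the second part of Lemma \ref{layer}, applied to both phases, $p$ and $q$ are Lipschitz continuous. Set
\[
v(t,x):=U(t,x+p+q)-p\qquad\text{for }|x|\le r .
\]
Then $v=x_+$ outside a small neighborhood of $0$, and we extend $v$ by $x_+$. We have $v\ge x_+$ and, at corresponding points, $U_t=v_t+\omega$ with
\[
\omega:=\dot p\,(1-v_x)-\dot q\,v_x .
\]
The function $\omega$ is bounded, and $\int\omega^2dx$ only depends on the lateral boundary values. Writing $N(t)$ for the number of walls of $v$, we see that $v$ minimizes
\begin{equation}\label{movingenergy}
\int N(t)\,dt+\iint\big(v_t^2+2\omega v_t\big)
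\end{equation}
among functions with slopes in $\{0,1\}$ which equal $x_+$ for $|x|\ge r/2$ and agree with $v$ at the ends of the time interval.

Let $a(t),b(t)\ge0$ be defined by
\[
\{v(t,\cdot)=0\}=(-\infty,-a(t)],\qquad\{v(t,\cdot)=x\}=[b(t),\infty).
\]
Either $a=b=0$, and then there is exactly one wall, or both are positive. By Proposition \ref{persist}, $a$ and $b$ are continuous. For a.e.\ $t$, the sets $\{v_x=0\}$ and $\{v_x=1\}$ have measure $a$ and $b$ in $(-a,b)$, and $v_t=0$ outside this interval. We let
\[
s:=a+b,\qquad K_0:=\int(1-v_x)v_t^2\,dx,\qquad K_1:=\int v_xv_t^2\,dx,\qquad K:=K_0+K_1 .
\]
We must show that $s$ vanishes near $t_0$. If not, after translating and possibly reversing time, we have
\[
s(0)=0\qquad\text{and}\qquad s>0\ \text{ on }(0,\tau].
\]
We will decrease $\tau$ several times.

\medskip
\textit{Step 2 (Removing a layer).} Let $h\ge0$ be a small Lipschitz function on $[0,\tau]$ with $h(\tau)=0$. Set
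\[
\Lambda_h(t):=\{x:0<v\le h\},\qquad l_h(t):=|\Lambda_h(t)\cap\{v_x=0\}| ,
\]
so that $|\Lambda_h|=h+l_h$. We compare $v$ with $\tilde v(t,x):=(v(t,x+h)-h)_+$, which is admissible because $v(0,\cdot)=x_+$. This function never has more walls than $v$, and it has at least two fewer when $l_h>0$. Moreover,
\[
\tilde v_t(t,x-h)=\1_{\{v>h\}}\big(v_t-\dot h(1-v_x)\big).
\]
On $\{v>h\}$, the integrand in \eqref{movingenergy} thus changes by $(1-v_x)(\dot h^2-2\dot h(v_t+\dot p))$. On $\Lambda_h$, it decreases by $v_t^2+2\omega v_t\ge\frac9{10}v_t^2-C$. For $\tau$ small we have $Cl_h\le\1_{\{l_h>0\}}$, since $l_h\le a$. Minimality gives
\begin{equation}\label{remove}
\int\1_{\{l_h>0\}}\,dt+\frac9{10}\iint_{\Lambda_h}v_t^2\le\int\left(2|\dot h|\big(\sqrt{aK_0}+Ca\big)+a\dot h^2+Ch\right)dt .
\end{equation}

\medskip
\textit{Step 3 (Momentum inequality).} Fix $0<t<t+\delta<\tau$. We use \eqref{remove} with $h$ equal to $\eps$ on $[0,t]$, affine on $[t,t+\delta]$ and zero afterwards. With a constant depending on $t$ and $\delta$, this gives $\int_0^t\1_{\{l_\eps>0\}}\les\eps$, and also
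\begin{equation}\label{layerlimit}
\limsup_{\eps\to0}\frac1\eps\int_0^t\int_{\Lambda_\eps}v_t^2\le\frac{20}{9\delta}\int_t^{t+\delta}\big(\sqrt{aK_0}+Ca\big)+C(t+\delta).
\end{equation}
We have $l_\eps\le a+\max\{x:v\le\eps\}$. The right-hand side is upper semicontinuous in time and decreases to $0$ as $\eps\downarrow0$. By Dini's theorem, $l_\eps\to0$ uniformly. Hence $\eps^{-1}\int_0^tl_\eps\to0$.

The functions
\[
a_\eps:=\frac1\eps\int\big(\min(v,\eps)-\min(x_+,\eps)\big)dx
\]
converge boundedly to $a$, and
\[
\dot a_\eps=\frac1\eps\int_{\Lambda_\eps}v_xv_t\,dx+\frac1\eps\int_{\Lambda_\eps}(1-v_x)v_t\,dx .
\]
Since $\int_{\Lambda_\eps}v_x\,dx=\eps$, the square of the first term is at most $\eps^{-1}\int_{\Lambda_\eps}v_t^2$. The norm of the second term in $L^1(0,t)$ is at most
\[
\left(\frac1\eps\int_0^t\int_{\Lambda_\eps}v_t^2\right)^{1/2}\left(\frac1\eps\int_0^tl_\eps\right)^{1/2},
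\]
which tends to $0$. Therefore $a\in H^1(0,t)$, and $\int_0^t\dot a^2$ is bounded by the right-hand side of \eqref{layerlimit}. Letting $\delta\to0$, we obtain for a.e.\ $t$,
\[
\int_0^t\dot a^2\le\frac{20}9\sqrt{aK_0}+C(a+t).
\]
The symmetry $v\mapsto v(t,-x)+x$ exchanges $(a,K_0)$ and $(b,K_1)$. Using $\dot s^2\le2(\dot a^2+\dot b^2)$ and $\sqrt{aK_0}+\sqrt{bK_1}\le\sqrt{sK}$, we conclude that for a.e.\ $t$,
\begin{equation}\label{momentum0}
S(t):=\int_0^t\dot s^2\le\frac{40}9\sqrt{sK}+C(s+t).
\end{equation}

\medskip
\textit{Step 4 (The cluster cannot grow slowly).} For $t$ small, let $\bar s:=\max_{[0,2t]}s$. We use \eqref{remove} with $h$ equal to $\bar s$ on $[0,t]$, affine on $[t,2t]$ and zero afterwards. For a.e.\ time in $(0,t)$ we have $l_h=a>0$. Hence
\begin{equation}\label{nondeg}
t\les\bar s^{3/2}t^{-1/2}\left(\int_0^{2t}K\right)^{1/2}+\bar s^2+\frac{\bar s^3}t+\bar s\,t .
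\end{equation}
If $\bar s/t$ were bounded along a sequence $t\to0$, the right-hand side would be $o(t)$. Thus $\bar s/t\to\infty$. Since $s(t)^2\le tS(t)$, it follows that $t=o(S)$ and then that $s=o(S)$. The last term in \eqref{momentum0} can therefore be absorbed. After decreasing $\tau$, we have $s\in H^1(0,\tau)$ and, outside a null set of times,
\begin{equation}\label{momentum}
S\le5\sqrt{sK}\quad\text{on }(0,\tau),\qquad s=o(K)\quad\text{as }t\to0 .
\end{equation}

\medskip
\textit{Step 5 (Second variation).} Let $\phi$ be smooth on $[0,\tau]$ with $\phi(\tau)=0$. We apply Lemma \ref{deform} to $v$ with
\[
F(t,\xi)=(1+\eps\phi)\xi,\qquad G(t,\eta)=(1-\eps\phi)\eta .
\]
This deformation leaves $x_+$ invariant, so it is admissible for small $\eps$. Let $\iota:=2v_x-1$. Let $w:=v$ where $v_x=0$ and $w:=v-x$ where $v_x=1$. The Jacobian of the deformation is $1-\eps\iota\phi$, and the new time derivative is $v_t+\eps\iota(\phi v_t+\dot\phi w)$. The energy \eqref{movingenergy} is thus a polynomial in $\eps$, in which the coefficient of $\eps^2$ is
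\[
\iint\dot\phi^2w^2-\phi^2v_t^2-2\omega\phi(\phi v_t+\dot\phi w).
\]
By minimality, this coefficient is nonnegative. The function $w$ vanishes outside $(-a,b)$. Inside, it lies in $[0,b]$ on a set of measure $a$ and in $[0,a]$ on the complement, which has measure $b$. Hence $\int w^2dx\le ab(a+b)\le s^3/4$, and
\[
\int K\phi^2\le\frac14\int s^3\dot\phi^2+C\int\left(\phi^2\sqrt{sK}+|\phi\dot\phi|s^2\right).
\]
Since $s=o(K)$, the last integrand is $o(K\phi^2+s^3\dot\phi^2)$ as $t\to0$, uniformly in $\phi$. Decreasing $\tau$ once more, we get
\begin{equation}\label{stability}
\int_0^\tau K\phi^2\le\frac{27}{100}\int_0^\tau s^3\dot\phi^2 .
\end{equation}
By density, this holds for every $\phi\in H^1(0,\tau)$ with $\phi(\tau)=0$.

\medskip
\textit{Step 6 (Conclusion).} For $\delta>0$, let $\sigma:=s+\delta$ and
\[
A:=\int_0^{\tau/2}K\sigma^{-3/2},\qquad B:=\int_0^{\tau/2}\sigma^{-1/2}\dot s^2 .
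\]
Both are finite. Below, $C$ does not depend on $\delta$. We take $\phi=\zeta\sigma^{-3/4}$ in \eqref{stability}, where $\zeta$ is smooth, $\zeta=1$ on $[0,\tau/2]$ and $\zeta(\tau)=0$. As $s$ is bounded from below on $[\tau/2,\tau]$, we find
\[
A\le\frac{27}{100}\cdot\frac9{16}\,B+C .
\]
On the other hand, since $\dot s^2=\dot S$, an integration by parts and \eqref{momentum} give
\[
B\le C+\frac12\int_0^{\tau/2}\sigma^{-3/2}\dot s\,S\le C+\frac52\int_0^{\tau/2}\sigma^{-1}\sqrt K\,|\dot s|\le C+\frac52\sqrt{AB},
\]
so that $B\le\frac{25}4A+C$. Now
\[
\frac{27}{100}\cdot\frac9{16}\cdot\frac{25}4=\frac{243}{256}<1 ,
\]
and therefore $A$ and $B$ are bounded uniformly in $\delta$. Letting $\delta\to0$, we see that $Ks^{-3/2}$ is integrable near $0$ and that $s^{3/4}\in H^1(0,\tau/2)$. The second fact gives $s^{3/4}=o(t^{1/2})$, that is $\bar s=o(t^{2/3})$. The first one then gives $\int_0^{2t}K\les\bar s^{3/2}=o(t)$. The right-hand side of \eqref{nondeg} is thus $o(t)$, which is a contradiction.
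\end{proof}

\section{Application and open problems}\label{secappli}

\begin{proof}[Proof of Corollary \ref{cormain}]
Let $\delta:=(e_1-e_2)/4$, which is positive by Theorem \ref{main}.

We first show that there is $R_0$ such that every laminar configuration over an interval $I$ with $|I|\ge R_0$ has energy at least $(e_1-\delta)|I|$. We may assume that its energy is at most $e_1|I|$. For $\kappa$ small, there are then points $x_0$ and $x_1$, within distance $\kappa|I|$ of the two ends of $I$, such that $\int_0^1u_t(t,x_i)^2dt\le e_1/\kappa$. By Lemma \ref{glue} in model (F) and by \eqref{windowS} in model (S), the energy is at least $e_1(1-2\kappa)|I|-C(\kappa)$. It remains to choose $\kappa$ small and then $R_0$ large.

Fix $R$ so large that the chords of $B_R$ of a given direction which are longer than $R_0$ cover an area at least $|B_R|(e_1-2\delta)/(e_1-\delta)$. We claim that there is $c_0>0$ such that every configuration over $B_R$ satisfies
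\begin{equation}\label{disc}
\min_{|\nu|=1}\int_0^1\int_{B_R}|j\cdot\nu|^2<c_0\quad\Longrightarrow\quad\E(\chi,j;B_R)\ge(e_1-3\delta)|B_R| .
\end{equation}
Otherwise, up to rotations, there is a sequence $(\chi_k,j_k)$ with energy below $(e_1-3\delta)|B_R|$ and such that the $y$-component of $j_k$ tends to $0$ in $L^2$. The functions $\chi_k$ are bounded in $L^1(0,1;BV)$ and their time derivatives are bounded in $L^2(0,1;H^{-1})$. By \cite[Cor. 4]{Simon}, a subsequence converges strongly in $L^1$, while $j_k$ converges weakly. The limit is a configuration of the same model, with energy at most $(e_1-3\delta)|B_R|$, whose field is parallel to the $x$-axis. Almost every chord in this direction thus carries a laminar configuration. Integrating the previous lower bound over the chords, we find that the energy is at least $(e_1-2\delta)|B_R|$. This contradiction proves \eqref{disc}.

Finally, let $(\chi,j)$ be periodic and let $f$ be the fraction of the points $z$ which satisfy \eqref{nonlaminar} with $c_0$ in place of $c$. Averaging $\E(\chi,j;B_R(z))$ over $z$ and using \eqref{disc}, we obtain $\bE\ge(1-f)(e_2+\delta)$. If $\bE\le e_2+\delta/2$, then $f\ge\delta/(2e_2+2\delta)$.
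\end{proof}

Theorem \ref{main} excludes laminates, but it does not identify the ground states. In model (F), the proof is by contradiction and gives no numerical value for $e_1^F-e_2^F$. We also do not know whether $e_2$ is attained by a periodic pattern in either model.

Another question concerns the minimizers of the planar Kohn--M\"uller problem. Our argument suggests that their new walls are always created inside a domain, and never at an existing wall. The proof of Proposition \ref{corner} only uses planar competitors, but it relies on Proposition \ref{persist}, which is not available for these minimizers. To obtain a complete regularity theory, one would have to rule out that nucleations inside domains accumulate at a wall.

\end{document}
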